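\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Dimension profiles, restricted projections and sharp exceptional set estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\rn{\mathbb{R}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand\ubd{\overline{\mbox{\rm dim}}_{\rm B}}
\newcommand\lbd{\underline{\mbox{\rm dim}}_{\rm B}}
\newcommand\pkd{\mbox{\rm dim}_{\rm P}}
\newcommand\hdd{\mbox{\rm dim}_{\rm H}}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent The box-counting and packing dimensions of almost all projections of a set $E\subset\rn$ onto $m$-dimensional subspaces are given by the dimension profiles of $E$. We show that `almost all' may refer to any measure on the Grassmannian for which Marstrand's theorem holds, for instance length along the family of osculating spaces of a non-degenerate curve. We then prove, for all $n$ and $m$, that the subspaces for which the dimension falls short of its typical value by more than a proportion $\lambda$ form a set of codimension at least $\min\{2m\lambda,1\}$. This belongs to a family of exceptional set estimates whose constants we show to be best possible for lower box, upper box and packing dimension.
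\end{abstract}

\section{Introduction}

For $1\leq m<n$ let $G(n,m)$ be the Grassmannian of $m$-dimensional subspaces of $\rn$, a manifold of dimension $m(n-m)$, and let $\pi_V$ be orthogonal projection onto $V\in G(n,m)$. By the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat1}, a Borel set $E\subset\rn$ satisfies
\be\label{marstrand}
\hdd\pi_VE\ =\ \min\{\hdd E,m\}
\ee
for almost all $V$ in the sense of the invariant measure $\gamma_{n,m}$. The exceptional $V$ were estimated in \cite{Kau,Mat1,Fa0}. More recently Ren and Wang \cite{RW} found the sharp estimate in the plane, and Cholak et al.\ \cite{Cho} extended it to $m=1$ and $m=n-1$. It is also now known that \eqref{marstrand} persists for some very thin families of subspaces \cite{GGW}; see \cite{CSWZ} for work on fractal families.

Less is known for other dimensions. In this introduction $\dim$ stands for any one of lower box, upper box or packing dimension, and $\dim^s$ for the corresponding {\it dimension profile}. The profiles originate with Falconer and Howroyd \cite{FH2,How}. Falconer \cite{Fa1} redefined them by capacities and proved in that setting that
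\be\label{profile}
\dim\pi_VE\ =\ \dim^mE
\ee
for $\gamma_{n,m}$-almost all $V$. Moreover, outside a set of $V$ of Hausdorff dimension at most $m(n-m)-\gamma$,
\be\label{old}
\dim\pi_VE\ \geq\ \dim^{m-\gamma}E\qquad\mbox{and}\qquad\dim\pi_VE\ \geq\ \dim^{m+\gamma}E-\gamma,
\ee
see \cite{Fa1} and \cite{Fa2} respectively. These are the estimates recorded in the recent survey \cite[Section 3]{Fa3}, which suggests that they are not sharp in general. The advances for Hausdorff dimension cannot be applied to $E$ itself, since a set with large profiles may have Hausdorff dimension zero.

We improve both \eqref{profile} and \eqref{old}. In Section \ref{sectrans} we associate with $E$ and $0<s<n$ countably many compact sets $F$ of Hausdorff dimension $s$ such that, for {\it every} subspace $V$,
$$\dim^sE-\dim\pi_VE\ \leq\ \sup_F\big(\hdd F-\hdd\pi_VF\big).$$
Consequently \eqref{profile} holds almost everywhere for every measure on $G(n,m)$ for which \eqref{marstrand} does, and every exceptional set estimate for Hausdorff dimension has a counterpart for profiles, see Section \ref{secres}.

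In Section \ref{secexc} we obtain a stronger estimate in which the loss is proportional to the profile. For all $1\leq m<n$, $0<\gamma\leq1$ and $s>0$ with $|s-m|\leq\gamma$,
\be\label{new}
\hdd\Big\{V\in G(n,m):\ \dim\pi_VE<\frac{s+m-\gamma}{2s}\,\dim^sE\Big\}\ \leq\ m(n-m)-\gamma.
\ee
The case $s=m-\gamma$ is the first bound in \eqref{old}. The case $s=m+\gamma$ improves the second, strictly unless $\dim^sE=s$. The case $s=m$ measures the shortfall from the typical value \eqref{profile} directly. For example, if $E\subset\R^2$ and $\dim E=\dim^1E=1$, then for $\frac12\leq u<1$ the directions with $\dim\pi_VE<u$ have dimension at most $2u-1$, where \eqref{old} gives $u$. In Sections \ref{secex} and \ref{secpack} we show that the factor in \eqref{new} cannot be increased for any of the three dimensions. We also deduce a bound in terms of $\dim E$ alone, which is sharp for lower box dimension when $\dim E\geq mn/(m+1)$.

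The deep ingredient in \eqref{new} is the discretised theorem of Ren and Wang \cite{RW}. The closest related work is that of Orponen and Shmerkin \cite{OS}, whose results include sharp single-scale estimates for planar Katz--Tao sets of arbitrary cardinality; when $n=2$ the multiscale step in our proof is an estimate of the same kind. Reduction to the plane by slicing was used in \cite{Cho} for $m=1$ and $m=n-1$. Here we slice along lines of rank one matrices, which is possible for every $m$.

\section{Capacities and box-counting dimensions of projections}

In this section $E\subset\rn$ is non-empty and compact, and $N_r(E)$ is the least number of sets of diameter $r$ needed to cover it. Logarithms are to base 2, a {\it dyadic} number is one of the form $2^{-k}$ with $k\in\mathbb N$, and dyadic cubes $Q$ are half-open with side $\ell(Q)$. The letter $c$ denotes positive constants, independent of the scale, that may change from line to line. We write $f\mu$ for the image of a measure $\mu$ under a map $f$, and $D=m(n-m)$.

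\subsection{Capacities and finite sets}

Following \cite{Fa1}, for $s,r>0$ we define kernels, energies and capacities by
$$\phi_r^s(x)=\min\Big\{1,\Big(\frac r{|x|}\Big)^s\Big\},\quad I_r^s(\mu)=\iint\phi_r^s(x-y)\,d\mu(x)d\mu(y),\quad\frac1{C_r^s(E)}=\min_\mu I_r^s(\mu),$$
the minimum being over Borel probability measures on $E$. The {\it lower} and {\it upper box dimension profiles} are
$$\lbd^sE\ =\ \varliminf_{r\to0}\frac{\log C_r^s(E)}{-\log r}\qquad\mbox{and}\qquad\ubd^sE\ =\ \varlimsup_{r\to0}\frac{\log C_r^s(E)}{-\log r},$$
and the box dimensions $\lbd E$ and $\ubd E$ are given by the same formulae with $N_r(E)$ in place of $C_r^s(E)$. We use the following facts from \cite[Theorem 2.8, Corollary 2.5, Proposition 2.12]{Fa1}, valid for both lower and upper dimensions. The profile $\dim^sE$ is non-decreasing in $s$ and at most $s$, and for all $V\in G(n,m)$ and $0<s\leq n$,
\be\label{known}
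\dim\pi_VE\ \leq\ \dim^mE,\qquad\qquad\dim^sE\ \geq\ \frac{\dim E}{1+(1/s-1/n)\dim E}.
\ee

Comparing kernels gives
\be\label{scale}
C_{r'}^s(E)\ \leq\ C_r^s(E)\ \leq\ (r'/r)^sC_{r'}^s(E)\qquad(r\leq r').
\ee
Thus a homothety changes capacities, as well as covering numbers, by bounded factors, and we may assume when convenient that $E\subset[0,1)^n$. Summing over dyadic annuli shows that, for a probability measure $\mu$, $K\geq1$ and $r\leq\frac12$,
\be\label{annuli}
\mu(B(x,\rho))\leq K\rho^s\ \mbox{ for all $x$ and all }\rho\geq r\quad\Longrightarrow\quad I_r^s(\mu)\leq cKr^s\log(1/r).
\ee
With Frostman's lemma this shows that $\lbd^sE=s$ whenever $\hdd E\geq s$.

The first lemma is a capacity version of the discrete Frostman lemma of \cite{FO}.

\begin{lem}\label{frost}
Let $s>0$ and let $r$ be dyadic. There is a finite $A\subset E$ with $\#A\geq\frac12n^{-s/2}C_r^s(E)$ such that
\be\label{kt}
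\#(A\cap Q)\ \leq\ (\ell(Q)/r)^s\qquad\mbox{for all dyadic cubes $Q$ with }\ell(Q)\geq r.
\ee
\end{lem}

\begin{proof}
Take a subset $A$ of $E$ of greatest cardinality satisfying \eqref{kt}. Call a dyadic cube $Q$ with $\ell(Q)\geq r$ {\it full} if $\#(A\cap Q)=\lfloor(\ell(Q)/r)^s\rfloor$. Each point of $A$ lies in a full cube of side $r$, and each other point of $E$ lies in a full cube since it cannot be added to $A$. The maximal full cubes $Q_i$ are therefore disjoint, cover $E$, and satisfy $\sum_i(\ell(Q_i)/r)^s\leq2\#A$. For every probability measure $\mu$ on $E$, Cauchy's inequality gives
$$I_r^s(\mu)\ \geq\ n^{-s/2}\sum_i\mu(Q_i)^2\Big(\frac r{\ell(Q_i)}\Big)^s\ \geq\ \frac{n^{-s/2}}{2\#A},$$
as required.
\end{proof}

We next use random translations, a familiar device in Kakeya-type problems, to enlarge $E$ to a set that is $s$-dimensional down to scale $r$.

\begin{lem}\label{translates}
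Let $E\subset[0,1)^n$, let $0<s<n$ and let $r$ be dyadic. There is a non-empty finite $A\subset[0,2)^n$ with $\#A\leq cr^{-s}$ such that
\be\label{spread}
\#(A\cap B(x,\rho))\ \leq\ c\rho^s\,\#A\qquad(x\in\rn,\ \rho\geq r),
\ee
and such that for every subspace $V$
\be\label{cost}
N_r(\pi_VA)\ \leq\ c\,r^{-s}\,\frac{N_r(\pi_VE)}{C_r^s(E)}.
\ee
Here $c$ depends only on $n$ and $s$.
\end{lem}

\begin{proof}
Let $\mu$ minimise the energy on $E$ and put $k=\lceil r^{-s}/C_r^s(E)\rceil$. Since $C_r^s(E)\leq n^{s/2}r^{-s}$, we have $k\leq cr^{-s}/C_r^s(E)$. Choose $z_1,\dots,z_k$ independently and uniformly in $[0,1)^n$ and let $\mu'$ be the average of the translates of $\mu$ by the $z_i$. As $s<n$, we have $\E\,\phi_r^s(w+z_i-z_j)\leq cr^s$ for all $w$ when $i\neq j$, so
$$\E\,I_r^s(\mu')\ \leq\ \frac1{kC_r^s(E)}+cr^s\ \leq\ (1+c)r^s.$$
Hence for some choice of the $z_i$ the set $E'=\bigcup_i(E+z_i)$ has $C_r^s(E')\geq r^{-s}/(1+c)$. Lemma \ref{frost} gives $A\subset E'$ satisfying \eqref{kt} with $\#A$ comparable to $r^{-s}$, which implies \eqref{spread}. Finally $N_r(\pi_VA)\leq kN_r(\pi_VE)$.
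\end{proof}

\begin{lem}\label{concat}
Let $0<r_k\leq\frac12$ with $r_k\to0$, and put $R_0=1$ and $R_k=r_1\cdots r_k$. Let $A_k\subset[0,2]^n$ be non-empty finite sets satisfying \eqref{spread} with $r=r_k$ and with $c$ independent of $k$. Then the compact set
$$F\ =\ \Big\{\sum_{k=1}^\infty R_{k-1}a_k:\ a_k\in A_k\Big\}$$
has $\hdd F\geq s$.
\end{lem}

\begin{proof}
Let $\mu$ be the distribution of the sum when the $a_k$ are independent and uniform. The terms after the $j$th contribute at most $4\sqrt nR_j$. Let $R_k\leq\rho<R_{k-1}$. If the sum lies in $B(x,\rho)$, then for each $j\leq k$ the point $a_j$ lies in a ball, determined by $x,a_1,\dots,a_{j-1}$, of radius $(\rho+4\sqrt nR_j)/R_{j-1}$. This radius is at most $cr_j$ if $j<k$, and at most $c\rho/R_{k-1}$ if $j=k$. By \eqref{spread}, $\mu(B(x,\rho))\leq c^k\rho^s$. Since $k/\log(1/R_{k-1})\to0$, the mass distribution principle applies with every exponent less than $s$.
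\end{proof}

\subsection{From Hausdorff dimension to dimension profiles}\label{sectrans}

The idea of detecting packing dimension through the Hausdorff dimension of auxiliary sets appears in the work of Bishop and Peres \cite{BP} on products. The next theorem does this for profiles, with auxiliary sets that serve for all projections at once.

\begin{theo}\label{transfer}
Let $E\subset\rn$ be compact and let $0<s<n$. There is a countable family $\mathcal F$ of compact subsets of $\rn$, each of Hausdorff dimension $s$, such that for every subspace $V$
\be\label{trans1}
\varlimsup_{r\to0}\frac{\log C_r^s(E)-\log N_r(\pi_VE)}{-\log r}\ \leq\ \Delta(V)\ :=\ s-\inf_{F\in\mathcal F}\lbd\pi_VF.
\ee
In particular, for every $V$,
\be\label{trans2}
\lbd\pi_VE\ \geq\ \lbd^sE-\Delta(V)\quad\mbox{and}\quad\ubd\pi_VE\ \geq\ \ubd^sE-\Delta(V).
\ee
\end{theo}

\begin{proof}
Assume that $E\subset[0,1)^n$. For integers $L\geq2$ and $L\leq j<L^2$ put $r_k=2^{-jL^k}$, let $A_k$ be given by Lemma \ref{translates} with $r=r_k$, and let $F=F_{L,j}$ be the set of Lemma \ref{concat}. Let $\mathcal F$ consist of all the $F_{L,j}$.

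The set $F$ lies within distance $4\sqrt nR_k$ of a union of at most $c^kR_{k-1}^{-s}$ translates of $R_{k-1}A_k$. Hence $N_{R_k}(F)\leq c^kR_k^{-s}$, so that $\hdd F=\lbd F=s$ and $\Delta(V)\geq0$. In the same way \eqref{cost} gives
\be\label{projF}
N_{R_k}(\pi_VF)\ \leq\ c^kR_k^{-s}\,\frac{N_{r_k}(\pi_VE)}{C_{r_k}^s(E)}.
\ee

Suppose that $\beta>0$ and that $C_r^s(E)/N_r(\pi_VE)\geq r^{-\beta}$ for a sequence of $r$ tending to 0. Fix $L>\max\{1,s/\beta\}$. Each small $r$ satisfies $r_k^{1+1/L}\leq r\leq r_k$ for some $k$ and some $L\leq j<L^2$, and passing to a subsequence we may take $j$ to be constant. Using \eqref{scale} and that $r_k\leq R_k^{1-1/L}$, we get for infinitely many $k$
$$\frac{C_{r_k}^s(E)}{N_{r_k}(\pi_VE)}\ \geq\ \Big(\frac r{r_k}\Big)^sr^{-\beta}\ \geq\ r_k^{-(\beta-s/L)}\ \geq\ R_k^{-(\beta-s/L)(1-1/L)}.$$
By \eqref{projF}, $\lbd\pi_VF_{L,j}\leq s-(\beta-s/L)(1-1/L)$. Letting $L\to\infty$ shows that $\Delta(V)\geq\beta$. This proves \eqref{trans1}, and \eqref{trans2} follows on taking lower and upper limits.
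\end{proof}

\subsection{Restricted families of projections}\label{secres}

We can now characterise the measures that may replace $\gamma_{n,m}$ in the projection theorem for box dimensions.

\begin{theo}\label{measures}
For a Borel measure $\nu$ on $G(n,m)$ the following are equivalent.

{\rm(a)} For every compact $F\subset\rn$ with $\hdd F=m$, we have $\lbd\pi_VF=m$ for $\nu$-almost all $V$.

{\rm(b)} For every compact $E\subset\rn$, for $\nu$-almost all $V$,
\be\label{equal}
\lbd\pi_VE\ =\ \lbd^mE\quad\mbox{and}\quad\ubd\pi_VE\ =\ \ubd^mE.
\ee
In particular {\rm(b)} holds if every compact set satisfies \eqref{marstrand} for $\nu$-almost all $V$.
\end{theo}

\begin{proof}
Take $s=m$ in Theorem \ref{transfer}. As $\mathcal F$ is countable, (a) implies that $\Delta(V)=0$ for $\nu$-almost all $V$, and (b) follows from \eqref{trans2} and \eqref{known}. Conversely, (b) implies (a) because $\lbd^mF=m$ when $\hdd F=m$.
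\end{proof}

\begin{cor}\label{curves}
Let $g:[-1,1]\to\rn$ be a smooth curve with $\det[g'(\theta),\dots,g^{(n)}(\theta)]\neq0$ for all $\theta$, and let $V_\theta={\rm span}\{g'(\theta),\dots,g^{(m)}(\theta)\}$. For every compact $E\subset\rn$, \eqref{equal} holds with $V=V_\theta$ for Lebesgue almost all $\theta$.
\end{cor}

\begin{proof}
Gan, Guo and Wang \cite[Theorem 1.2]{GGW} proved that every bounded Borel set satisfies \eqref{marstrand} with $V=V_\theta$ for almost all $\theta$.
\end{proof}

Exceptional set estimates transfer in the same way. Let $T_{n,m}(s,u)$ be the supremum of $\hdd\{V\in G(n,m):\hdd\pi_VF<u\}$ over analytic $F\subset\rn$ with $\hdd F=s$. For $m=1$ or $m=n-1$, and $\max\{0,s-n+m\}<u\leq\min\{s,m\}$, it is shown in \cite{Cho} that
$$T_{n,m}(s,u)=D-(\lfloor s-u\rfloor+1)(m-\lceil u\rceil+1)+\max\{0,\lfloor s-u\rfloor+2u-s-\lceil u\rceil+1\}.$$

\begin{cor}\label{additive}
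Let $E\subset\rn$ be compact and let $0<u\leq s<n$. Then
$$\hdd\{V\in G(n,m):\ \ubd\pi_VE<\ubd^sE-(s-u)\}\ \leq\ T_{n,m}(s,u),$$
and likewise for lower box dimension.
\end{cor}

\begin{proof}
By \eqref{trans2}, each such $V$ has $\hdd\pi_VF<u$ for one of the countably many $F\in\mathcal F$.
\end{proof}

\subsection{Energy and entropy of projected measures}

Corollary \ref{additive} is wasteful when $\dim^sE$ is much less than $s$. To do better we will split the range of scales into pieces and add up the contributions, and for this entropy is more suitable than covering numbers. The goal of this subsection is Proposition \ref{single}, which deals with one piece.

For a boundedly supported probability measure $\mu$ and dyadic $\delta$, let $H_\delta(\mu)=-\sum\mu(Q)\log\mu(Q)$, summed over the dyadic cubes of side $\delta$. We recall that
\be\label{entropy}
-\log\sum\mu(Q)^2\ \leq\ H_\delta(\mu)\ \leq\ \log N_\delta({\rm spt}\,\mu)+c,
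\ee
and that for $\delta\leq\delta'$ the conditional entropy $H_\delta(\mu)-H_{\delta'}(\mu)$ is non-negative and concave in $\mu$. Also, if each set of one partition meets at most $k$ sets of a second, then the entropy of the second exceeds that of the first by at most $\log k$.

Define $p_\theta:\R^2\to\R$ by $p_\theta(x,y)=y-\theta x$. For dyadic intervals $I\subset[-1,1)$ and $J$ of length $\delta$, the {\it tube} $T(I,J)$ is $\bigcup_{\theta\in I}p_\theta^{-1}J$. A non-empty family $\mathcal P$ of dyadic squares of side $\delta$ is a {\it $(\delta,\tau,K)$-set} if each ball of radius $\rho\in[\delta,1]$ meets at most $K\rho^\tau\#\mathcal P$ of them. The same term is applied to a family of tubes if it applies to the squares $I\times J$. We quote \cite[Theorem 4.1]{RW}.

\begin{theo}[Ren and Wang]\label{rw}
Let $0<\sigma\leq1$, $0<\tau\leq2$ and $v<\min\{\tau,\frac12(\sigma+\tau),1\}$. There is $\eta_0>0$ such that the following holds for all sufficiently small dyadic $\delta$. Let $\mathcal P$ be a $(\delta,\tau,\delta^{-\eta_0})$-set of squares in $[0,1)^2$, and for each $P\in\mathcal P$ let $\mathcal T(P)$ be a $(\delta,\sigma,\delta^{-\eta_0})$-set of $M$ tubes that all meet $P$. Then $\#\bigcup_P\mathcal T(P)\geq\delta^{-v}M$.
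\end{theo}

Standard pigeonholing converts this into a statement about entropy.

\begin{lem}\label{planar}
Let $0<\sigma<1$, $0<\tau<2$ and $0<u<\min\{\tau,\frac12(\sigma+\tau),1\}$. There is $\eta>0$ with the following property. Let $Z\subset\R^2$ be bounded and let $\lambda$ be a probability measure on $[0,1)$ with
\be\label{lambda}
\lambda(B(\theta,\rho))\ \leq\ c\rho^\sigma\qquad(\theta\in\R,\ \rho>0).
\ee
Then for all sufficiently small dyadic $\delta$, every probability measure $\mu$ on $Z$ with $I_\delta^\tau(\mu)\leq\delta^{\tau-\eta}$ satisfies
$$\lambda\{\theta:\ H_\delta(p_\theta\mu)<u\log(1/\delta)\}\ \leq\ \delta^\eta.$$
\end{lem}

\begin{proof}
Choose $u<u_1<u_2<v<\min\{\tau,\frac12(\sigma+\tau),1\}$, take $\eta_0<1$ from Theorem \ref{rw}, and put $\eta=\eta_0/4$. A homothety taking $Z$ into $[0,1)^2$ changes the energy by a bounded factor and the entropies by a bounded amount. So it is enough to reach a contradiction, for small $\delta$, from the assumptions that $\mu$ is a measure on $[0,1)^2$ with $I_\delta^\tau(\mu)\leq c\delta^{\tau-\eta}$ and that $\Theta=\{\theta\in[0,1):H_\delta(p_\theta\mu)<u_1\log(1/\delta)\}$ has $\lambda(\Theta)>\delta^\eta$.

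Among the dyadic intervals of length $\delta$ that meet $\Theta$, discard those of $\lambda$-measure less than $\delta^2$ and sort the others into $O(\log(1/\delta))$ classes by measure. This yields a family $\mathcal I$ of total measure at least $\delta^{2\eta}$ whose members have equal measure to within a factor 2. By \eqref{lambda}, an interval of radius $\rho\geq\delta$ meets at most $c\delta^{-2\eta}\rho^\sigma\#\mathcal I$ of them. For each $I\in\mathcal I$ fix $\theta_I\in I\cap\Theta$, and call a dyadic interval $J$ of length $\delta$ {\it $I$-heavy} if $p_{\theta_I}\mu(J)\geq\delta^{u_2}$. There are at most $\delta^{-u_2}$ such $J$, and by the definition of $\Theta$ they have total $p_{\theta_I}\mu$-measure at least $\alpha:=1-u_1/u_2$.

Let $M=\lceil\frac12\alpha\#\mathcal I\rceil$. The points $w$ such that $p_{\theta_I}w$ lies in an $I$-heavy interval for at least $M$ of the $I\in\mathcal I$ have $\mu$-measure at least $\frac12\alpha$. Remove those with $\int\phi_\delta^\tau(w-w')d\mu(w')>\delta^{\tau-2\eta}$, which have measure at most $c\delta^\eta$. Sorting by measure again, we find a family $\mathcal P$ of dyadic squares $P$ of side $\delta$, each containing a remaining point $w_P$, with equal measures to within a factor 2 and total measure at least $\delta^\eta$. If a ball of radius $\rho\geq\delta$ meets $P\in\mathcal P$, then all the squares that it meets lie in $B(w_P,5\rho)$, which has measure at most $c\delta^{-2\eta}\rho^\tau$. Thus $\mathcal P$ is a $(\delta,\tau,c\delta^{-3\eta})$-set.

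For each $P$ let $\mathcal T(P)$ consist of $M$ tubes $T(I,J)$, with distinct $I\in\mathcal I$, such that $J$ is $I$-heavy and contains $p_{\theta_I}w_P$. This is a $(\delta,\sigma,c\delta^{-2\eta})$-set of tubes meeting $P$. But at most $\delta^{-u_2}\#\mathcal I\leq c\delta^{-u_2}M$ tubes are used in all, contrary to Theorem \ref{rw}.
\end{proof}

To pass to higher dimensions we use coordinates on $G(n,m)$. Let $\M$ be the space of $m\times(n-m)$ matrices, identified with $\R^D$, and for $X\in\M$ define
$$\Pi_X(y,z)\ =\ y+Xz\qquad(y\in\R^m,\ z\in\R^{n-m}).$$
The map $X\mapsto V=(\ker\Pi_X)^\perp$ is a smooth chart, so preserves Hausdorff dimension, and $G(n,m)$ is covered by the finitely many such charts obtained by permuting coordinates. The ratio of $N_r(\Pi_XE)$ to $N_r(\pi_VE)$ is bounded above and below independently of $r$.

We slice $\M$ by lines $\{X+\theta ab^T:\theta\in\R\}$, where $a\in\R^m$ and $b\in\R^{n-m}$ are unit vectors. `Almost all $(X,a,b)$' refers to Lebesgue measure on $\M$ and the uniform probability measures on the unit spheres. Note that for a uniformly distributed unit vector $a$ in any dimension, including dimension 1,
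\be\label{sphere}
\E\,|a\cdot v|^{-q}\ =\ c\,|v|^{-q}\qquad(0\leq q<1).
\ee
The next lemma adapts the Fourier proof of the slicing theorem, see \cite[Chapter 6]{Mat2}, to these lines.

\begin{lem}\label{slice}
Let $B\subset\M$ be a Borel set and let $0<\sigma<1$. If $\hdd\{\theta:X+\theta ab^T\in B\}\leq\sigma$ for almost all $(X,a,b)$, then $\hdd B\leq D-1+\sigma$.
\end{lem}

\begin{proof}
We may assume that $D\geq2$. If the conclusion fails, there are $\sigma<\sigma'<1$ and a probability measure $\nu$ on a compact subset of $B$ with finite Riesz $(D-1+\sigma')$-energy, that is with $\int|\widehat\nu(\xi)|^2|\xi|^{\sigma'-1}d\xi<\infty$, see \cite[Theorem 3.10]{Mat2}. Let $\xi_*$ be the longest row of the matrix $\xi$. Two applications of \eqref{sphere} give
$$\E\,|a^T\xi b|^{\sigma'-1}\ \leq\ c\,\E\,|\xi b|^{\sigma'-1}\ \leq\ c\,\E\,|\xi_*\cdot b|^{\sigma'-1}\ \leq\ c\,|\xi|^{\sigma'-1}.$$
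So we may fix a unit vector $e=ab^T$ in $\M$ such that almost every line parallel to $e$ meets $B$ in dimension at most $\sigma$, and such that
\be\label{fourier}
\int_\R\int_{e^\perp}|\widehat\nu(\zeta+\omega e)|^2\,d\zeta\ |\omega|^{\sigma'-1}d\omega\ <\ \infty.
\ee
Let $\nu_0$ be the projection of $\nu$ onto $e^\perp$, and for $Y\in e^\perp$ let $\nu_Y$ be the conditional measure on the line $Y+\R e$, regarded as a measure on $\R$. Then $\zeta\mapsto\widehat\nu(\zeta+\omega e)$ is the Fourier transform of the complex measure $\widehat{\nu_Y}(\omega)\,d\nu_0(Y)$, which by \eqref{fourier} has an $L^2$ density for almost all $\omega$. Since $\nu$ has compact support, $|\widehat{\nu_Y}(\omega)|\geq\frac12$ uniformly in $Y$ when $\omega$ is small. Hence $\nu_0$ is absolutely continuous, with density $g$ say. By Plancherel's theorem \eqref{fourier} becomes
$$\int_{e^\perp}g(Y)^2\int_\R|\widehat{\nu_Y}(\omega)|^2|\omega|^{\sigma'-1}d\omega\,dY\ <\ \infty.$$
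Thus for $\nu_0$-almost all $Y$, and so for a set of $Y$ of positive Lebesgue measure, $B\cap(Y+\R e)$ carries a probability measure of finite Riesz $\sigma'$-energy. This contradicts the choice of $e$.
\end{proof}

For $0<\gamma\leq1$ define
$$\psi_\gamma(t)\ =\ \min\big\{t,\ {\textstyle\frac12}(t+m-\gamma),\ m\big\}\qquad(t\geq0),$$
a concave function with $\psi_\gamma(0)=0$. We write $\Av$ for the average over a finite list.

\begin{prop}\label{single}
Let $0<\gamma<1$, $t>0$ and $u<\psi_\gamma(t)$. There is $\eta>0$ with the following property. For $i=1,2,\dots$ let $\delta_i\leq2^{-i}$ be dyadic, and let $\mathcal M_i$ be a non-empty finite list of probability measures $\mu$ on $[0,1)^n$ with $I_{\delta_i}^t(\mu)\leq\delta_i^{t-\eta}$. Then the Borel set
$$B\ =\ \Big\{X\in\M:\ \varliminf_{i\to\infty}\ \Av_{\mu\in\mathcal M_i}\frac{H_{\delta_i}(\Pi_X\mu)}{\log(1/\delta_i)}<u\Big\}$$
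has $\hdd B\leq D-\gamma$.
\end{prop}

\begin{proof}
For $t'<t$ we have $\delta^{-t'}I_\delta^{t'}(\mu)\leq c\delta^{-t}I_\delta^t(\mu)$, and $\psi_\gamma$ is constant on $[m+\gamma,\infty)$, so we may assume that $t\leq m+\gamma$. Put
$$\sigma=1-\gamma,\qquad h=\min\{t,m-1\},\qquad\tau=t-h\in[0,2),$$
so that $\psi_\gamma(t)=h+\min\{\tau,\frac12(\sigma+\tau),1\}$. If $\tau=0$ let $u_0=0$, and otherwise choose $u_0>0$ with $u<h+u_0<\psi_\gamma(t)$. Take $\eta>0$ so small that $h+u_0-3\eta\geq u$ and, if $\tau>0$, that $5\eta$ is at most the exponent given by Lemma \ref{planar} for $\sigma,\tau,u_0$.

Given $(X,a,b)$ and $w=(y,z)\in\rn$, let $Uw\in\R^m$ be the component of $\Pi_Xw$ orthogonal to $a$, and let $Sw=(-b\cdot z,\,a\cdot\Pi_Xw)\in\R^2$. Then
\be\label{split}
\Pi_{X+\theta ab^T}\,w\ =\ Uw+p_\theta(Sw)\,a.
\ee
Thus along the line only one coordinate of the image varies, and this is a planar projection.

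We first estimate the kernel
$$k_\delta(w)\ =\ 1_{\{|Uw|\leq\sqrt m\delta\}}\ \phi_\delta^\tau(Sw),$$
where $\phi_\delta^0=1$. Let $X,a,b$ be independent, with $X$ uniform in a ball $B(0,R)\subset\M$. We claim that
\be\label{kernel}
\E\,k_\delta(w)\ \leq\ c\,\phi_\delta^t(w)\qquad(w\in\rn),
\ee
with $c$ depending on $R$. This is trivial for $|w|\leq\delta$. Otherwise write $v=\Pi_Xw$. If $|Uw|\leq\sqrt m\delta$ then $|v|+|b\cdot z|\leq c\max\{\delta,|Sw|\}$, and for fixed $X$ this event has probability at most $c\min\{1,(\delta/|v|)^{m-1}\}\leq c(\delta/|v|)^h$. Hence
$$\E\,k_\delta(w)\ \leq\ c\,\delta^t\ \E\big(|v|^{-h}(|v|+|b\cdot z|)^{-\tau}\big).$$
By homogeneity it is enough to bound the last expectation when $|w|=1$. If $|z|\leq1/(4R+4)$ then $|v|\geq\frac12$, which suffices. If not, $v=y+Xz$ has uniformly bounded density and support in $\R^m$, and the expectation is at most $\E|v|^{-h-\tau/2}\,\E|b\cdot z|^{-\tau/2}$. This is bounded since $h+\tau/2<m$ and $\tau/2<1$, proving \eqref{kernel}.

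For $\mu\in\mathcal M_i$ write $\delta=\delta_i$ and $G(\mu)=\iint k_\delta(w-w')d\mu(w)d\mu(w')$. By \eqref{kernel}, $\E\,G(\mu)\leq c\delta^{t-\eta}$. Since $R$ is arbitrary, the Borel--Cantelli lemma shows that for almost all $(X,a,b)$ we have $\Av G(\mu)\leq\delta^{t-2\eta}$ for all large $i$. Fix such a triple. For large $i$, all but a proportion $\delta^\eta$ of the $\mu\in\mathcal M_i$ satisfy $G(\mu)\leq\delta^{t-3\eta}$; call these {\it good}.

For each dyadic cube $Q\subset\R^m$ of side $\delta$ with $q_Q:=\mu(U^{-1}Q)>0$, let $\mu_Q$ be the normalised restriction of $\mu$ to $U^{-1}Q$. By \eqref{split} and the chain rule for entropy,
\be\label{chain}
H_\delta(\Pi_{X+\theta ab^T}\mu)\ \geq\ H_\delta(U\mu)+\sum_Qq_QH_\delta(p_\theta S\mu_Q)-c.
\ee
If $\mu$ is good then
\be\label{good}
\sum_Qq_Q^2\,I_\delta^\tau(S\mu_Q)\ \leq\ G(\mu)\ \leq\ \delta^{t-3\eta}.
\ee
The measures $S\mu_Q$ are all carried by the bounded set $Z=S([0,1)^n)$, so $I_\delta^\tau(S\mu_Q)\geq c\delta^\tau$. Thus $\sum q_Q^2\leq c\delta^{h-3\eta}$ for good $\mu$, and by \eqref{entropy}
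\be\label{first}
\varliminf_{i\to\infty}\ \Av_{\mu\in\mathcal M_i}\frac{H_{\delta_i}(U\mu)}{\log(1/\delta_i)}\ \geq\ h-3\eta.
\ee
If $\tau=0$ this shows that the line misses $B$.

If $\tau>0$ then $h=m-1$, and there are at most $c\delta^{-h}$ cubes $Q$, so those with $q_Q<\delta^{h+\eta}$ have total weight at most $c\delta^\eta$. For good $\mu$, by \eqref{good}, the remaining cubes with $I_\delta^\tau(S\mu_Q)>\delta^{\tau-5\eta}$ have total weight at most $\delta^\eta$. Lemma \ref{planar} applies to all the other $S\mu_Q$. Therefore, for any $\lambda$ as in \eqref{lambda}, the function
$$W_i(\theta)\ =\ \Av_{\mu\in\mathcal M_i}\ \sum\big\{q_Q:\ H_\delta(p_\theta S\mu_Q)<u_0\log(1/\delta)\big\}$$
satisfies $\int W_i\,d\lambda\leq c\delta_i^\eta$ for large $i$, so $W_i(\theta)\to0$ for $\lambda$-almost all $\theta$. For these $\theta$, \eqref{chain} and \eqref{first} show that $X+\theta ab^T\notin B$. By Frostman's lemma, $\hdd\{\theta\in[0,1):X+\theta ab^T\in B\}\leq\sigma$.

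For almost all $(X,a,b)$ this also holds with $X$ replaced by each of the matrices $X+jab^T$, $j\in\mathbb Z$. Lemma \ref{slice} now gives $\hdd B\leq D-1+\sigma=D-\gamma$.
\end{proof}

\subsection{Exceptional sets of projections}\label{secexc}

The following theorem contains \eqref{new} for box dimensions. The passage to a uniform subset and the choice of scales from its branching numbers follow a well-established method, see \cite{KS,RW}, and the way that entropies are added comes from \cite{HS}.

\begin{theo}\label{main}
Let $E\subset\rn$ be compact, let $1\leq m<n$, $0<\gamma\leq1$ and $0<s\leq n$, and put
\be\label{kappa}
\kappa\ =\ \frac{\psi_\gamma(s)}s\ =\ \min\Big\{1,\ \frac{s+m-\gamma}{2s},\ \frac ms\Big\}.
\ee
Then for all $V\in G(n,m)$ outside a set of Hausdorff dimension at most $m(n-m)-\gamma$,
\be\label{main1}
\varliminf_{r\to0}\frac{\log N_r(\pi_VE)-\kappa\log C_r^s(E)}{-\log r}\ \geq\ 0,
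\ee
and in particular
\be\label{main2}
\lbd\pi_VE\ \geq\ \kappa\,\lbd^sE\quad\mbox{and}\quad\ubd\pi_VE\ \geq\ \kappa\,\ubd^sE.
\ee
\end{theo}

\begin{proof}
The set where \eqref{main1} fails for $\gamma=1$ is contained in the corresponding set for each $\gamma<1$, so we may take $\gamma<1$. We may also assume that $E\subset[0,1)^n$ and work with the maps $\Pi_X$.

Fix an integer $K\geq2$ and put $\epsilon=s/K$ and $t_k=k\epsilon$. Choose $\eta>0$ that serves in Proposition \ref{single} for $t=t_k$ and $u=\psi_\gamma(t_k)-\epsilon$, for each $1\leq k<K$. Then fix integers $l\geq2s/\eta$ and $L\geq Kls/\epsilon$. We consider the scales $r=2^{-LT}$ for $T\in\mathbb N$, and say that dyadic cubes of side $2^{-jT}$ have {\it level} $j$.

Let $A\subset E$ be given by Lemma \ref{frost}; it has at most one point in each cube of level $L$. We prune $A$ for $j=L-1,\dots,0$ in turn. Sort the occupied cubes of level $j$ according to the integer $i\in[0,nT]$ such that their number of occupied subcubes of level $j+1$ lies in $[2^i,2^{i+1})$. Keep the class that contains most points, and in each of its cubes keep exactly $2^i$ occupied subcubes. The final set $A'$ has $\#A'\geq(2nT+2)^{-L}\#A$, and all occupied cubes of a given level contain equally many of its points. Let $2^{Tf(j)}$ be the number of occupied cubes of level $j$. Then $f$ is non-decreasing, $f(0)=0$, and by Lemma \ref{frost}
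\be\label{branch}
f(L)-f(j)\ \leq\ s(L-j),\qquad Tf(L)\ \geq\ \log C_r^s(E)-c\log(2T).
\ee

For $0\leq k\leq K$ let $j_k$ be the largest $j\in\{0,\dots,L\}$ at which $f(j)-t_kj$ is least. Then $j_0\leq j_1\leq\dots\leq j_K$, with $f(j_0)=0$, and $j_K=L$ by \eqref{branch}. Write $l_k=j_{k+1}-j_k$. The minimising properties of $j_k$ and $j_{k+1}$ give
\be\label{slopes}
f(j_k+i)-f(j_k)\ \geq\ t_ki\quad(0\leq i\leq l_k),\qquad f(j_{k+1})-f(j_k)\ \leq\ (t_k+\epsilon)l_k.
\ee
Call $k$ {\it long} (for this $T$) if $1\leq k<K$ and $l_k\geq l$. Summing the second inequality,
\be\label{long}
\sum_{k\ {\rm long}}t_kl_k\ \geq\ f(L)-\epsilon L-Kls\ \geq\ f(L)-2\epsilon L.
\ee

Let $\mu$ be normalised counting measure on $A'$, and let $k$ be long. Restrict $\mu$ to each occupied cube of level $j_k$, normalise, and rescale the cube to $[0,1)^n$, to get a list $\mathcal M_{T,k}$ of probability measures. Put $\delta=2^{-l_kT}$. By \eqref{slopes}, each $\mu'\in\mathcal M_{T,k}$ gives measure at most $2^{-t_kiT}$ to cubes of level $i\leq l_k$, so $\mu'(B(x,\rho))\leq c2^{sT}\rho^{t_k}$ for $\rho\geq\delta$. Since $\delta^{-\eta}\geq2^{2sT}$, \eqref{annuli} shows that for large $T$
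$$I_\delta^{t_k}(\mu')\ \leq\ cLT\,2^{sT}\delta^{t_k}\ \leq\ \delta^{t_k-\eta}.$$
For each $k$ that is long for infinitely many $T$, apply Proposition \ref{single} along those $T$. By concavity $\psi_\gamma(t_k)\geq\kappa t_k$. So there is a set $B_K\subset\M$ with $\hdd B_K\leq D-\gamma$ such that, if $X\notin B_K$, then for all sufficiently large $T$ and all long $k$,
$$\Av_{\mu'\in\mathcal M_{T,k}}H_\delta(\Pi_X\mu')\ \geq\ (\kappa t_k-2\epsilon)\,l_kT.$$

Now $\mu$ is the average of its normalised restrictions to the occupied cubes of level $j_k$, and the image of each such cube under $\Pi_X$ meets boundedly many cubes of level $j_k$ in $\R^m$. Concavity of conditional entropy therefore gives
$$H_{2^{-j_{k+1}T}}(\Pi_X\mu)-H_{2^{-j_kT}}(\Pi_X\mu)\ \geq\ \Av_{\mu'\in\mathcal M_{T,k}}H_\delta(\Pi_X\mu')-c.$$
We sum over the long $k$, the differences on the left being non-negative for the other $k$. Using \eqref{entropy}, \eqref{long} and \eqref{branch}, for $X\notin B_K$ and large $T$,
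$$\log N_r(\Pi_XE)\ \geq\ \kappa Tf(L)-4\epsilon LT-c\ \geq\ \kappa\log C_r^s(E)-4\epsilon\log(1/r)-c\log(2T).$$
Covering numbers and capacities change by bounded factors between consecutive scales $2^{-LT}$, so the lower limit in \eqref{main1} is at least $-4s/K$. Thus \eqref{main1} holds outside $\bigcup_KB_K$.
\end{proof}

The restriction $\gamma\leq1$ is needed. If $E$ is an $m$-dimensional cube then $\pi_VE$ has dimension at most $m-1$ for a set of $V$ of codimension 1, so \eqref{new} fails for $s=m$ and $1<\gamma<2$.

Taking $s=m+\gamma$ in Theorem \ref{main} and using \eqref{known}, we get an estimate that does not mention profiles.

\begin{cor}\label{dimonly}
Let $E\subset\rn$ be compact with $\lbd E=t>0$ and let $0<\gamma\leq1$. Then
\be\label{dimonly1}
\hdd\Big\{V\in G(n,m):\ \lbd\pi_VE<\frac m{1+(m+\gamma)(1/t-1/n)}\Big\}\ \leq\ m(n-m)-\gamma.
\ee
The same holds with upper box dimensions throughout.
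\end{cor}

As $\gamma\to0$ the threshold tends to the sharp almost sure lower bound of \cite{FH}. The earlier threshold, see \cite[Corollary 3.3]{Fa3}, is $(m-\gamma)/(1+(m-\gamma)(1/t-1/n))$. This is strictly smaller whenever $(m-\gamma)(1/t-1/n)<1$, and in particular throughout the range of Proposition \ref{lattice} below.

\subsection{Examples}\label{secex}

To show that Theorem \ref{main} is sharp for upper box dimension we need projections that are small at {\it all} scales, whereas the usual lattice examples for Hausdorff dimension control only a sparse sequence of scales. The building blocks below were suggested by the result of Orponen and Ren \cite{OR} that the discretised planar projection theorem is sharp even for almost Ahlfors regular sets, and they are examples of that type.

\begin{prop}\label{example}
Let $|s-m|<\gamma<1$. There is a compact $E\subset\rn$ such that $\ubd^s(\overline{E\cap W})=s$ for every open set $W$ that meets $E$, and
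$$\hdd\big\{V\in G(n,m):\ \ubd\pi_VE\leq{\textstyle\frac12}(s+m-\gamma)\big\}\ \geq\ m(n-m)-\gamma.$$
\end{prop}

\begin{proof}
Put $\sigma=1-\gamma\in(0,1)$, $\tau=s-m+1\in(0,2)$ and $u=\frac12(\sigma+\tau)$. We will choose integers $M_k$ inductively, with $M_{k+1}\geq2M_k$. At stage $k$ write $M=M_k$, $N=\lceil M^{\tau/2}\rceil$ and $q=\lceil M^{\sigma/2}\rceil$. We take $M$ large enough for $N/M$ and $q^2/M$ to be less than a small absolute constant. Let
$$A_k\ =\ \Big\{\frac1N\sum_{i=1}^ka_iM^{-i}:\ a_i\in\{0,\dots,N-1\}\Big\}\ \subset\ [0,2/M].$$
Let $\Theta_k\subset[0,2]$ be the set of ratios $P/Q$, where
$$P=\sum_{i=0}^{2k}b_iM^{-i},\qquad Q=\sum_{i=0}^{2k}d_iM^{-i},$$
the integers $b_0,d_0$ are coprime with $0\leq b_0<q\leq d_0<2q$, and $b_i,d_i\in\{0,\dots,q-1\}$ for $i\geq1$. There are at least $cq^2$ choices of $(b_0,d_0)$.

We first check that $\Theta_k$ is well distributed. If two strings of pairs $(b_i,d_i)$ and $(b_i',d_i')$ first differ at index $i$, then
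$$PQ'-P'Q\ =\ \big((b_i-b_i')d_0-(d_i-d_i')b_0\big)M^{-i}+O(q^2M^{-i-1}).$$
The integer in brackets is non-zero, as $b_0,d_0$ are coprime and $|d_i-d_i'|<d_0$. Since $Q,Q'\leq3q$, we get $|P/Q-P'/Q'|\geq M^{-i}/(18q^2)$. So if $M^{-i-1}\leq\rho\leq M^{-i}$ with $0\leq i\leq2k$, the points of $\Theta_k$ in an interval of radius $\rho$ share their pairs of index less than $i$, and have at most $1+36q^2M^i\rho$ different pairs of index $i$. They therefore form a proportion at most
$$cq^{-2(i+1)}(1+q^2M^i\rho)\ \leq\ c\big(M^{-(i+1)\sigma}+M^{-i\sigma}(M^i\rho)^\sigma\big)\ \leq\ c\rho^\sigma$$
of $\Theta_k$, with $c$ independent of $k$. By Lemma \ref{concat} with $r_k=M_k^{-2k-1}$, the set $\Theta=\sum_kR_{k-1}\Theta_k$ has $\hdd\Theta\geq\sigma$.

Let $A$ be the compact sum set $\sum_kA_k$. We claim that, if the $M_k$ increase fast enough,
\be\label{small}
\ubd\,p_\theta(A\times A)\ \leq\ u\qquad(\theta\in\Theta).
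\ee
Write $c_k$ for numbers that may depend on $k$ and $M_1,\dots,M_{k-1}$, but not on $M=M_k$ or $\theta$. The $k$th partial sum $\theta^*$ of a series for $\theta$ satisfies $|\theta-\theta^*|\leq4M^{-2k-1}$. As $\Theta_1,\dots,\Theta_{k-1}$ are finite sets of rationals, $\theta^*=(gQ+g'P)/(HQ)$ with $P,Q$ as above and integers $|g|,|g'|,H\leq c_k$. Multiplying out, for $x,y\in A_k$,
$$y-\theta^*x\ =\ \frac1{HNQ}\sum_{i=1}^{3k}e_iM^{-i}\qquad\mbox{with integers }|e_i|\leq c_kNq.$$
The terms with $i\geq j$ contribute at most $c_kM^{-j}$. Counting the possible $e_1,\dots,e_{j-1}$,
$$N_{M^{-j}}(p_\theta(A_k\times A_k))\ \leq\ c_k(Nq)^{j-1}\ \leq\ c_kM^{u(j-1)}\qquad(2\leq j\leq2k).$$
Hence $N_r(p_\theta(A_k\times A_k))\leq c_kr^{-u}$ for $M^{-2k}\leq r\leq M^{-1}$. This remains true for smaller $r$, since $\#(A_k\times A_k)\leq c_kM^{\tau k}\leq c_kM^{2ku}$. If $1/M_{k+1}\leq r\leq1/M_k$ then $A\times A$ lies within distance $6r$ of a union of $c_k$ translates of $A_k\times A_k$, so $N_r(p_\theta(A\times A))\leq c_kr^{-u}$. Choosing $M_k\geq c_k^k$ for this last $c_k$ makes this at most $r^{-u-1/k}$, which proves \eqref{small}.

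Now let
$$E\ =\ \big(A\times[0,1]^{m-1}\big)\times\big(A\times\{0\}^{n-m-1}\big)\ \subset\ \R^m\times\R^{n-m}.$$
For $(y,z)\in E$ the first coordinate of $\Pi_X(y,z)$ is $y_1+X_{11}z_1$. So if $-X_{11}\in\Theta$ then $\ubd\Pi_XE\leq u+m-1=\frac12(s+m-\gamma)$ by \eqref{small}. These $X$ form a set of Hausdorff dimension at least $\sigma+D-1=D-\gamma$.

It remains to find the profiles. Two points of $A_k$ whose digits first differ at index $i$ are more than $2M^{-i-1}$ apart. So an interval of radius $\rho\in[M^{-j-1},M^{-j}]$, with $1\leq j\leq k$, contains a proportion at most $N^{1-j}\leq(M^2\rho)^{\tau/2}$ of $A_k$. If $W$ is open and meets $E$, then for all large $k$ the set $E\cap W$ contains a congruent copy of $A_k\times A_k\times[0,1/M]^{m-1}$. The uniform probability measure $\mu$ on this copy has $\mu(B(w,\rho))\leq(M^2\rho)^s$ for all $\rho\geq r:=M^{-k}$. By \eqref{annuli}, $C_r^s(\overline{E\cap W})\geq cr^{-s(1-2/k)}/\log(1/r)$, and letting $k\to\infty$ gives $\ubd^s(\overline{E\cap W})=s$.
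\end{proof}

\begin{cor}\label{sharp}
For no admissible $n,m,s,\gamma$ can $\kappa$ be replaced by a larger number in either inequality of \eqref{main2}.
\end{cor}

\begin{proof}
Let $\kappa'>\kappa$. If $|s-m|\geq\gamma$ then $\kappa s=\min\{s,m\}$, and for a compact set with Hausdorff and box dimensions $s$ every projection has dimension less than $\kappa's$. Otherwise choose $|s-m|<\gamma'<\gamma$ with $\frac12(s+m-\gamma')<\kappa's$. Proposition \ref{example} gives $E$ with $\ubd^sE=s$ such that $B=\{V:\ubd\pi_VE<\kappa's\}$ has $\hdd B>D-\gamma$, which settles the upper case. By Theorem \ref{transfer}, each $V\in B$ has $\lbd\pi_VF<\kappa's=\kappa'\,\lbd^sF$ for some $F\in\mathcal F$. As $\mathcal F$ is countable, a single $F$ has this property for a set of $V$ of dimension greater than $D-\gamma$.
\end{proof}

The next example shows that the threshold in \eqref{dimonly1} cannot be raised when $t\geq mn/(m+1)$; as above, one applies it with a slightly smaller value of $\gamma$.

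\begin{prop}\label{lattice}
Let $mn/(m+1)\leq t<n$. There is a compact $E\subset\rn$ with $\lbd E=\ubd E=t$ such that, for all $0<\gamma<1$,
$$\hdd\Big\{V\in G(n,m):\ \lbd\pi_VE\leq\frac m{1+(m+\gamma)(1/t-1/n)}\Big\}\ \geq\ m(n-m)-\gamma.$$
\end{prop}

\begin{proof}
Put $\alpha=n/t-1\in(0,1/m]$ and let $E$ be the union of the grids $E_N=N^{-1-\alpha}\{0,\dots,N\}^n$ over $N=1,2,4,\dots$. At scale $r=N^{-1-\alpha}$ the covering number of $E$ is comparable to $N^n=r^{-t}$, so $E$ has box dimension $t$.

Let $\omega=(m+\gamma)/(n-m-\gamma)$, so $\omega>m/(n-m)$. By the theorem of Bovey and Dodson \cite{BD}, the matrices $X$ such that $\|X^Tq-p\|_\infty<\|q\|_\infty^{-\omega}$ for infinitely many $(q,p)\in(\mathbb Z^m\setminus\{0\})\times\mathbb Z^{n-m}$ form a set of Hausdorff dimension $(m-1)(n-m)+n/(\omega+1)=D-\gamma$. Take such $X,q,p$ and write $Q=|q|$, $N_0=Q^\omega$ and $r=N_0^{-\alpha}Q^{-\omega-1}$.

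The grids with $N>N_0$ lie in $[0,N_0^{-\alpha}]^n$, whose image under $\Pi_X$ is covered by $cQ^{m(\omega+1)}$ sets of diameter $r$. If $N\leq N_0$ and $w=N^{-1-\alpha}(y,z)\in E_N$, then
$$q\cdot\Pi_Xw\ =\ N^{-1-\alpha}(q\cdot y+p\cdot z)+O(N^{-\alpha}Q^{-\omega}),$$
where $q\cdot y+p\cdot z$ is an integer of size $O(NQ)$. So $\Pi_XE_N$ lies in a ball of radius $cN^{-\alpha}$ and in $cNQ$ slabs of width $c(N_0/N)^\alpha r$. Since $m\alpha\leq1$,
$$N_r(\Pi_XE_N)\ \leq\ cNQ\,(N_0/N)^{m\alpha}\,Q^{(m-1)(\omega+1)}\ \leq\ cQ^{m(\omega+1)}.$$
Adding, $N_r(\Pi_XE)\leq cQ^{m(\omega+1)}\log Q$ for arbitrarily large $Q$. Therefore
$$\lbd\Pi_XE\ \leq\ \frac{m(\omega+1)}{\omega+1+\alpha\omega}\ =\ \frac m{1+(m+\gamma)(1/t-1/n)},$$
as required.
\end{proof}

We do not know whether Corollary \ref{dimonly} is also sharp for upper box dimension.

\section{Packing dimensions}\label{secpack}

As in \cite{Fa1}, the {\it packing dimension profile} of $E\subset\rn$ is
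$$\pkd^sE\ =\ \inf\Big\{\sup_i\ubd^sE_i:\ E\subset\bigcup_{i=1}^\infty E_i,\ \ E_i\mbox{ compact}\Big\},$$
and the same formula with $\ubd$ in place of $\ubd^s$ gives the packing dimension $\pkd E$. The profile is countably stable, and both inequalities in \eqref{known} pass directly to packing dimensions. To carry lower bounds across we use a variant of the category argument of \cite[Section 3]{Fa1}, which applies to analytic sets and avoids the need to find compact subsets.

\begin{lem}\label{baire}
Let $E\subset\rn$ be analytic and let $0\leq t<\pkd^sE$. There are countably many compact sets $E_i$ with $\ubd^sE_i>t$ such that, for every subspace $V$,
$$\pkd\pi_VE\ \geq\ \inf_i\ubd\pi_VE_i.$$
\end{lem}

\begin{proof}
Write $E=g(\Omega)$ with $\Omega$ a complete separable metric space and $g$ continuous. Fix a countable base of open sets $W\subset\Omega$ with each $g(W)$ bounded, and let $O$ be the union of those with $\pkd^sg(W)\leq t$. By countable stability $\pkd^sg(O)\leq t$, so the closed set $Y=\Omega\setminus O$ is non-empty. Let $W_i$ be the basic sets that meet $Y$, and let $E_i$ be the closure of $g(Y\cap W_i)$. Since $g(W_i)\subset E_i\cup g(O)$ and $\pkd^sg(W_i)>t$, we have $\ubd^sE_i>t$.

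If $\pi_VE$ is covered by countably many compact sets $K_j$, then the closed sets $(\pi_V\circ g)^{-1}K_j$ cover $Y$. By Baire's theorem one of them contains some $Y\cap W_i$. Then $\pi_VE_i\subset K_j$, so $\ubd K_j\geq\ubd\pi_VE_i$.
\end{proof}

\begin{theo}\label{packtrans}
Let $E\subset\rn$ be non-empty and analytic and let $0<s<n$. There is a countable family $\mathcal F$ of compact sets of Hausdorff dimension $s$ such that, for every subspace $V$,
$$\pkd\pi_VE\ \geq\ \pkd^sE-\Big(s-\inf_{F\in\mathcal F}\lbd\pi_VF\Big).$$
Consequently $\pkd\pi_VE=\pkd^mE$ for $\nu$-almost all $V$ whenever $\nu$ satisfies condition {\rm(a)} of Theorem \ref{measures}, and Corollaries \ref{curves} and \ref{additive} hold for the packing dimensions of analytic sets.
\end{theo}

\begin{proof}
If $\pkd^sE=0$ then any one compact set with Hausdorff and box dimensions $s$ will do. Otherwise apply Lemma \ref{baire} for each rational $0\leq t<\pkd^sE$, and let $\mathcal F$ be the union of the families given by Theorem \ref{transfer} for all the resulting sets $E_i$. The inequality follows from \eqref{trans2}, and its consequences follow as in Section \ref{secres}.
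\end{proof}

\begin{theo}\label{packmain}
Let $E\subset\rn$ be analytic, let $0<\gamma\leq1$ and $0<s\leq n$, and let $\kappa$ be given by \eqref{kappa}. Then
$$\hdd\{V\in G(n,m):\ \pkd\pi_VE<\kappa\,\pkd^sE\}\ \leq\ m(n-m)-\gamma,$$
and $\kappa$ cannot be replaced by a larger number, even for compact $E$. In particular Corollary \ref{dimonly} holds for the packing dimensions of analytic sets.
\end{theo}

\begin{proof}
For each rational $0\leq t<\pkd^sE$ apply Theorem \ref{main} to the sets $E_i$ of Lemma \ref{baire}. The union of all the exceptional sets has dimension at most $D-\gamma$, and outside it $\pkd\pi_VE\geq\kappa t$ for every such $t$. The analogue of Corollary \ref{dimonly} follows using \eqref{known}.

For sharpness, let $E$ be a set given by Proposition \ref{example}. By Baire's theorem, in any countable cover of $E$ by compact sets one of the sets contains a non-empty relatively open subset of $E$, so $\pkd^sE=s$. Since $\pkd\pi_VE\leq\ubd\pi_VE$, the argument of Corollary \ref{sharp} for upper box dimension applies unchanged.
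\end{proof}

\end{document}
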